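# The lower critical dimension for phase separation of active particles in a random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study run-and-tumble particles on the lattice, with a density-dependent motility and independent, weakly random jump rates. In dimensions three and four we prove that arbitrarily weak disorder suppresses phase separation, for every bounded finite-range interaction and at every density. In dimension five and higher we prove that phase separation persists. This establishes, in a microscopic non-reversible model, the lower critical dimension four predicted by Ro, Kafri, Kardar and Tailleur; the equilibrium value is two. The proofs rest on an exact integration by parts formula for the invariant density of one particle, a bound on the fluctuations of the stationary current, and a contour argument for a correlated random field without symmetry.

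## 1. Introduction

### 1.1. Phase separation and quenched disorder

Self-propelled particles that slow down in crowded regions can separate into a dense and a dilute phase. This is called *motility-induced phase separation* [23, 5], and in a clean medium it resembles the liquid–gas transition.

In equilibrium, the effect of a frozen random medium on such a transition is well understood. As predicted by Imry and Ma [12], independent random fields destroy phase coexistence when $d\le2$ [1]. The Ising model in a weak symmetric random field keeps its two phases when $d\ge3$ [4, 8].

Ro, Kafri, Kardar and Tailleur [19] predicted that active systems are more fragile: *short-range disorder destroys phase separation for $d\le4$, and this threshold is sharp*. They used a linear field theory, an Imry–Ma comparison and planar simulations. The prediction is extended to disordered walls in [3], and recent simulations can be found in [16]. We know of no proof for a microscopic model. The aim of this paper is to give one.

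### 1.2. The model

#### 1.2.1. One particle

Let $d\ge3$ and let $S$ be the set of the $2d$ unit vectors of $\mathbb Z^d$. A particle has a position and an orientation, so its state lies in $V=\mathbb Z^d\times S$. Fix $\kappa,\gamma>0$ and a propulsion speed $\kappa'\ge0$. The directed edges of $V$ and their mean rates are
$$
(x,s)\to(x+u,s),\ u\in S:\quad \bar W_e=\kappa+\kappa'\mathbf 1_{u=s};\qquad (x,s)\to(x,s'),\ s'\ne s:\quad \bar W_e=\gamma .
$$
The *disorder* is a family of independent rates $W_e$, where $W_e$ is Gamma distributed with shape $a\bar W_e$ and rate $a$. Its mean is $\bar W_e$ and its variance is $\bar W_e/a$, so large $a$ means weak disorder. We write $\mathbb P$, $\mathbb E$ and $\|\cdot\|_p$ for probability, expectation and $L^p$ norms with respect to the disorder.

#### 1.2.2. The interaction

Let $\eta_i$ be the number of particles in state $i$, and let $n_x=\sum_s\eta_{(x,s)}$. An *interaction* is a bounded function $U$ of finitely many $n_x$. Let $H(n)$ be the sum of its translates. Each particle at position $x$ jumps along each edge $e$ leaving its state at rate
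$$
W_e\,\exp\big(H(n)-H(n-\mathbf 1_x)\big).\tag{1.1}
$$
The surrounding density thus rescales the motility of the particle, as in quorum sensing. Our main example is
$$
H(n)=-\beta\sum_{x\sim y}\sigma_x\sigma_y,\qquad \sigma_x=+1\ \text{ if }n_x\ge1,\qquad\sigma_x=-1\ \text{ if }n_x=0.\tag{1.2}
$$
Here a particle that is alone on its site slows down when most neighbouring sites are occupied.

### 1.3. The effect of the disorder

Without disorder, the example (1.2) has the phase transition of the Ising model. For all sufficiently weak nonzero disorder, we show that no interaction produces phase separation when $d=3,4$ (Theorem 2.3), and that (1.2) with large $\beta$ still does when $d\ge5$ (Theorem 2.4).

The heuristic reason is as follows. In a cube of side $L$, the random biases leave a sample-dependent net drift of order $L^{-d/2}$. Since particles are conserved, this drift builds up a difference of chemical potential of order $L^{1-d/2}$. Surface tension can resist a difference of order $L^{-1}$, and the two are comparable when $d=4$.

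A proof has to control the effective random field, which is the logarithm of the invariant density $m$ of a non-reversible random walk in random environment. This field is nonlocal and not Gaussian. Our main tool is Proposition 3.4, which gives a perturbation of the rates that increases $m$ everywhere and whose effect on the law of the disorder is explicit.

### 1.4. Conclusion and perspectives

The predicted threshold is correct for the model (1.1), including the marginal dimension four. The rigorous Imry–Ma results we know of, from [1] to the recent [7, 2, 13], concern equilibrium systems, and for discrete order they exclude coexistence only when $d\le2$.

We use several earlier ideas.

- The form of the steady state is classical for Whittle networks [26]; see [24] for lattice models of run-and-tumble particles.
- Gamma rates define a Dirichlet environment. Its invariance under time reversal is due to Sabot [20], and the moment bounds of Lemma 3.2 follow [21], where an invariant density is constructed on $\mathbb Z^d$.
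- Integration by parts was applied to these environments in [9]. Proposition 3.4 is an infinitesimal relative of an identity of Perrel and Sabot [17].
- We estimate fluctuations through the sensitivity to each rate, as in quantitative homogenization [11].
- Section 5 exploits the boundary-order bound on free energy differences, as in [1]. Section 6 combines the tuning of Pirogov–Sinai theory [27], concentration of free energy differences [8] and greedy lattice animals [6].

The explicit steady state and the Gamma law are both essential. We do not treat the excluded-volume particles in a random potential simulated in [19], nor strong disorder, nor $d\le2$.

### 1.5. Organization of the paper

Section 2 states the results. Section 3 constructs the invariant density and Section 4 estimates its response. Sections 5 and 6 treat $d=3,4$ and $d\ge5$ respectively. The thermodynamic lemmas are proved in the appendix.

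## 2. Main definitions and results

### 2.1. The steady state

Let $\Lambda_N=\{0,\dots,N-1\}^d$, with periodic boundary conditions. An edge of the torus carries the rate of the edge of $V$ with the same tail and direction. We write $e^-,e^+$ for the tail and head of $e$, and $\nabla f(e)=f(e^+)-f(e^-)$. A positive function $m$ is *invariant at $i$* if
$$
\sum_{e^+=i}m(e^-)W_e=m_i\sum_{e^-=i}W_e .
$$
Let $m^N$ be the invariant function on the torus, normalized by $\sum_i\log m^N_i=0$.

**Proposition 2.1.** *The dynamics (1.1) on the torus with $K$ particles has the unique stationary law*
$$
\pi_{N,K}(\eta)\propto e^{-H(n)}\prod_i\frac{(m^N_i)^{\eta_i}}{\eta_i!}.\tag{2.1}
$$

*Proof.* Let $\eta'$ have $K-1$ particles. The probability flux from $\eta'+\mathbf 1_{e^-}$ to $\eta'+\mathbf 1_{e^+}$ is $m^N(e^-)W_e$ times a factor that depends only on $\eta'$. These fluxes balance because $m^N$ is invariant. The chain is irreducible. ∎

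The steady state is almost surely not reversible, and it carries currents.

### 2.2. The invariant density in infinite volume

Let $D$ be the product of a cube with $S$. Let $m^D$ be the function that equals $1$ outside $D$ and is invariant at each vertex of $D$. From now on we assume $a\ge a_0$, where $a_0<\infty$ depends only on $d,\kappa,\kappa',\gamma$.

**Theorem 2.2.** *As $D\uparrow V$, $m^D_i$ converges in $L^2$ to a positive invariant function $m_i$, which is stationary and ergodic. There are $c,C>0$ such that, for large $L$,*
$$
cL^{d+2}\le\operatorname{Var}\Big(\sum_{i\in\Lambda_L\times S}\log m_i\Big)\le CL^{d+2}.\tag{2.2}
$$

The exponent $d+2$ corresponds to the structure factor $|k|^{-2}$ predicted in [19].

### 2.3. The pressure

Put $\bar m_x=\sum_sm_{(x,s)}$ and $n(\Lambda)=\sum_{x\in\Lambda}n_x$. Summing (2.1) over orientations leads to the measures
$$
P^\zeta_{\Lambda,\mu}(n)=e^{-F^\zeta_\Lambda(\mu)-H_\Lambda(n,\zeta)}\prod_{x\in\Lambda}\frac{(e^\mu\bar m_x)^{n_x}}{n_x!}.
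$$
Here $\Lambda$ is finite, $\zeta$ is a configuration outside $\Lambda$, $H_\Lambda$ is the sum of the translates of $U$ that involve $\Lambda$, and $F^\zeta_\Lambda$ normalizes. We write $\langle\cdot\rangle^\zeta_{\Lambda,\mu}$ for expectations, and omit $\zeta$ when $\zeta=0$. Since $U$ is bounded and local,
$$
|F^\zeta_{\Lambda_L}-F^{\zeta'}_{\Lambda_L}|\le CL^{d-1},\qquad C^{-1}e^\mu\bar m_x\le\langle n_x\rangle^\zeta_{\Lambda,\mu}=\frac{\partial F^\zeta_\Lambda}{\partial\log\bar m_x}\le Ce^\mu\bar m_x.\tag{2.3}
$$
The *pressure* $\Pi(\mu)=\lim L^{-d}F_{\Lambda_L}(\mu)$ is deterministic and convex (Lemma A.1). Its left and right derivatives are denoted by $\rho^-(\mu)$ and $\rho^+(\mu)$. Phases *coexist* at $\mu$ if $\rho^-(\mu)<\rho^+(\mu)$.

### 2.4. The lower critical dimension

We write *whp* for "with $\mathbb P$-probability tending to one". We say that *the steady state of density $\rho$ has local densities in $\mathcal R$* if the following holds. For every $\varepsilon>0$ and every sufficiently large $\ell$, there is $c>0$ such that, whenever $K_N/N^d\to\rho$, whp
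$$
\pi_{N,K_N}\Big(\#\big\{x:\operatorname{dist}\big(\ell^{-d}n(x+\Lambda_\ell),\mathcal R\big)>\varepsilon\big\}\ge\varepsilon N^d\Big)\le e^{-cN^d}.
$$

**Theorem 2.3.** *Let $d\in\{3,4\}$ and $a_0\le a<\infty$. For every interaction $U$, the pressure is differentiable on $\mathbb R$. For every $\rho>0$, the steady state of density $\rho$ has local densities in $\{\rho\}$.*

**Theorem 2.4.** *Let $d\ge5$ and consider the interaction (1.2). There is $\beta_0$ such that, for all $\beta\ge\beta_0$ and $a\ge a_0$, there exists $\mu_c$ with $\rho^+(\mu_c)-\rho^-(\mu_c)\ge\frac12$. For every $\rho\in[\rho^-(\mu_c),\rho^+(\mu_c)]$, the steady state of density $\rho$ has local densities in $\{\rho^-(\mu_c),\rho^+(\mu_c)\}$.*

Note that $a_0$ does not depend on $U$, and that $\beta_0$ does not depend on $a$.

### 2.5. Conventions

Distances are sup-norm distances between positions, and an edge is located at its tail. We set $|\cdot|_+=1+|\cdot|$.

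We write $X=O_*(t)$ if, for every $p<\infty$, there are $a_p$ and $C_p$ such that $\|X\|_p\le C_pt$ for all $a\ge a_p$. These constants are uniform in the domain, vertices and scales involved, but may depend on fixed exponents. Only finitely many moments and exponents are used, and they determine $a_0$. The notation is stable under products. By a union bound, for every $\delta>0$,
$$
X_j=O_*(1)\text{ uniformly in }j\quad\Longrightarrow\quad\sup_j|j-i|_+^{-\delta}|X_j|=O_*(1).\tag{2.4}
$$
The letter $X$ will denote a variable of size $O_*(1)$ that may change from line to line.

## 3. Construction of the invariant density

We first bound the moments of $m^D$ and the Green function. We then prove the integration by parts formula, and deduce convergence and concentration.

Let $g_0=(-\Delta)^{-1}\mathbf 1_0$ on $\mathbb Z^d$. For $i=(x,s)$, put $\vartheta_i=\nabla g_0(\cdot-x)$ on the edges of the layer $\mathbb Z^d\times\{s\}$ that point in a positive coordinate direction, and $\vartheta_i=0$ elsewhere. For finitely supported $f$,
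$$
f(i)=\sum_e\vartheta_i(e)\nabla f(e),\qquad|\vartheta_i(e)|\le C|e-i|_+^{1-d}.\tag{3.1}
$$
Moreover $\sum_e\vartheta_i\vartheta_j\le C|i-j|_+^{2-d}$, and $\vartheta_i(e)$ changes by at most $C|e-i|_+^{-d}$ when $x$ moves by one step [15, Chapter 4].

Put $\vartheta_b=\sum_ib_i\vartheta_i$. The Hardy–Littlewood–Sobolev inequality gives
$$
\|\vartheta_b\|_{\ell^2}\le C\|b\|_{\ell^q},\qquad q:=\frac{2d}{d+2}.\tag{3.2}
$$

### 3.1. Moments

**Proposition 3.1** ([20, Lemma 1]; see also [22, Section 3]). *On a finite strongly connected directed graph, let the $W_e$ be independent Gamma variables with a common rate. Assume that at each vertex the incoming and outgoing shapes have the same sum. If $m$ is invariant, then the family $\check W_e=W_e\,m(e^-)/m(e^+)$ has the same law as $(W_e)$.*

The cited result concerns the jump chain. The present form follows because the total exit rates are independent of the jump chain and are unchanged by reversal. Parallel edges are handled by merging them.

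**Lemma 3.2.** *We have $(m_i^D)^{\pm1}=O_*(1)$, $\mathbb E\log m^D_i=0$ and $\|\sum_ib_i\log m_i^D\|_2\le C\|\vartheta_b\|_{\ell^2}$.*

*Proof.* Collapse the complement of $D$ to one vertex. The function $m^D$ is invariant on the resulting graph, and Proposition 3.1 applies. By (3.1),
$$
\sum_ib_i\log m_i^D=\sum_e\vartheta_b(e)\log W_e-\sum_e\vartheta_b(e)\log\check W_e,
$$
where the sums run over the edges meeting $D$. The two sums have the same law, and each has independent terms. Also $\log\mathbb Ee^{t(\log W_e-\mathbb E\log W_e)}\le Ct^2$ for $|t|\le a\bar W_e/2$. The claims follow from the triangle and Cauchy–Schwarz inequalities. ∎

### 3.2. The Green function

We drop the superscript $D$ in finite-volume arguments. Let $\mathcal Lf(i)=\sum_{e^-=i}W_e\nabla f(e)$. Let $G$ be the inverse of $-\mathcal L$ on functions supported in $D$. Put
$$
z_e=m(e^-)W_e,\qquad\mathcal E(f)=\tfrac12\sum_ez_e|\nabla f(e)|^2 .
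$$
The flow $z$ is divergence-free in $D$. Hence, for $f$ supported in $D$ and $\phi(0)=\phi'(0)=0$,
$$
\sum_ez_e\big[\nabla(\phi\circ f)(e)-\phi'(f(e^-))\nabla f(e)\big]=\sum_im_i\phi'(f_i)(-\mathcal Lf)(i).
$$
Take $\phi'(t)=t$, and then $\phi'(t)=t\wedge\varepsilon$ with $f\ge0$. This gives
$$
\mathcal E(f)=\sum_im_if_i(-\mathcal Lf)(i),\qquad\mathcal E(f\wedge\varepsilon)\le\sum_im_i(f_i\wedge\varepsilon)(-\mathcal Lf)(i).\tag{3.3}
$$

**Lemma 3.3.** *For $i\in D$ and integers $r\ge1$,*
$$
\max_{|j-i|_+\ge r}G(j,i)=O_*(r^{-1/2}),\qquad\sum_e|e-i|_+^{1/4}z_e|\nabla G(\cdot,i)(e)|^2=O_*(1).
$$

*Proof.* Let $f=G(\cdot,i)$, and let $\varepsilon_r$ be the maximum, which we may assume positive. By the maximum principle, a path on which $f\ge\varepsilon_r$ joins a maximizer to $i$. Choose on it vertices $i_k$ with $|i_k-i|_+=k$, for $1\le k\le r$, and let $b=r^{-1}\sum_k\mathbf 1_{i_k}$.

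Then $\sum_e\vartheta_b^2\le Cr^{-1}\log(2r)$. Using (3.1) for $|e-i|>2r$, we get $\sum_e|e-i|_+^{1/4}\vartheta_b^2\le Cr^{-1/2}$. By Cauchy–Schwarz, (3.3) and (2.4),
$$
\varepsilon_r^2=\Big(\sum_e\vartheta_b\nabla(f\wedge\varepsilon_r)\Big)^2\le2m_i\varepsilon_r\sum_e\frac{\vartheta_b(e)^2}{z_e}\le\varepsilon_rXr^{-1/2}.
$$
This proves the first bound. By (3.3), the edges whose endpoints both satisfy $|j-i|_+\ge r$ carry energy at most $m_i\varepsilon_r$. Summing over dyadic annuli gives the second bound. ∎

### 3.3. Integration by parts

For a finitely supported function $v$ on $V$, possibly random, put
$$
\partial_v=\sum_e\nabla v(e)\,W_e\frac{\partial}{\partial W_e}.
$$
As matrices indexed by $D$, we have $\partial_v\mathcal L=\mathcal L\circ v-v\circ\mathcal L-\operatorname{diag}(\mathcal Lv)$. Therefore
$$
\partial_vG(j,k)=(v_k-v_j)G(j,k)-\sum_{l\in D}G(j,l)\,\mathcal Lv(l)\,G(l,k).\tag{3.4}
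$$
For $j\notin D$, let $I(j,k)=(\mathcal LG(\cdot,k))(j)\ge0$. For $k\in D$, invariance reads $m_k=\sum_{j\notin D}I(j,k)$. Hence (3.4) gives
$$
\partial_vm_k=v_km_k-\sum_{j\notin D}v_jI(j,k)-\sum_{l\in D}m_l\,\mathcal Lv(l)\,G(l,k).\tag{3.5}
$$

**Proposition 3.4.** *For $i\in D$, let $Y_i=\partial_{G(\cdot,i)}$ and $M_i=a(m_i-1)-G(i,i)$. For $k\in D$,*
$$
Y_im_k=m_kG(k,i)+m_iG(i,k),\qquad Y_iG(k,k)=G(k,i)G(i,k).\tag{3.6}
$$
*If $F$ is a $C^1$ function of finitely many rates, with $F$ and all $W_e\,\partial F/\partial W_e$ in $L^2$, then*
$$
\mathbb E[Y_iF]=\mathbb E[M_iF].\tag{3.7}
$$

*Proof.* Take $v=G(\cdot,i)$. Then (3.6) follows from (3.4) and (3.5).

The Gamma law satisfies $\mathbb E[W_e\,\partial\Phi/\partial W_e]=a\,\mathbb E[(W_e-\bar W_e)\Phi]$. Apply this to $\Phi=F\nabla v(e)$; integrability follows from Lemma 3.3. Summing over $e$,
$$
\mathbb E[Y_iF]=\mathbb E\Big[F\Big(a\sum_e(W_e-\bar W_e)\nabla v(e)-\sum_{j\in D}\partial_{\mathbf 1_j}G(j,i)\Big)\Big].
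$$
The mean rates are balanced at each vertex, so $\sum_e\bar W_e\nabla v(e)=0$. Next, $\sum_eW_e\nabla v(e)=\sum_{j\in V}\mathcal Lv(j)=m_i-1$. Finally, (3.4) and $\sum_j\mathcal L(l,j)G(j,l)=-1$ give
$$
\sum_{j\in D}\partial_{\mathbf 1_j}G(j,i)=G(i,i)-\sum_jG(j,i)+\sum_lG(l,i)=G(i,i).\qquad∎
$$

**Proposition 3.5.** *The variables $m_i^D$ converge in $L^2$ as $D\uparrow V$.*

*Proof.* The Green functions increase with $D$, and they converge in $L^2$ by Lemma 3.3.

Let $i\in D\subset D'$, use primes for $D'$, and put $v=G'(\cdot,i)-G(\cdot,i)$. By (3.7),
$$
\mathbb E(M_i'-M_i)^2=\mathbb E\,\partial_v(M_i'-M_i).
$$
We have $\mathcal Lv=0$ on $D$ and $\mathcal Lv=-I(\cdot,i)$ on $D'\setminus D$. So (3.4) gives $\partial_vG(i,i)=0\le\partial_vG'(i,i)$, and (3.5) yields
$$
\mathbb E(M'_i-M_i)^2\le a\,\mathbb E\Big[v_i(m_i'-m_i)+\sum_{j\notin D}I(j,i)G'(j,i)(1+m_j')\Big].
$$
The first term tends to zero because $v_i\to0$ in $L^2$. The sum is at most $m_i\sup_{j\notin D}G'(j,i)(1+m'_j)$, which is $O_*(\operatorname{dist}(i,D^c)^{-1/4})$ by Lemma 3.3 and (2.4). Thus $M_i^D$ is Cauchy, and so is $m_i^D$. ∎

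The limit $m$ is positive and invariant, and inherits Lemma 3.2. It is a translation-covariant function of independent variables, hence ergodic. By the moment bounds, $(m_i^D)^{\pm1}$ and $G^D(j,k)$ converge in every $L^p$ that we use. The upper bound in (2.2) follows from (3.2).

### 3.4. Concentration

The variables $2\sqrt{W_e}$ have uniformly log-concave densities, so they are Lipschitz images of Gaussian variables. Pisier's Gaussian inequality [18] then gives, for $p\ge2$,
$$
\|F-\mathbb EF\|_p\le C_p\Big\|\Big(\sum_eW_e\Big|\frac{\partial F}{\partial W_e}\Big|^2\Big)^{1/2}\Big\|_p .\tag{3.8}
$$
In finite volume, differentiating the invariance equations gives
$$
\partial m_k/\partial W_e=m(e^-)\,\nabla G(\cdot,k)(e).\tag{3.9}
$$

**Lemma 3.6.** *Let $b$ be supported in $\{|i|\le r\}\subset D$, with $r\ge1$ and $b_i=O_*(1)$. Let $\varphi=Gb$. For every $\delta>0$,*
$$
\sum_em(e^-)z_e|\nabla\varphi(e)|^2\le Xr^\delta(1+\mathcal E(\varphi)).
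$$

*Proof.* Lemma 3.3 and Minkowski's inequality give $\sum_e|e|_+^{1/4}z_e|\nabla\varphi|^2=O_*(r^{2d+1})$. Put $R=r^{8(2d+1)}$. By (2.4), $m(e^-)\le Xr^\delta$ for $|e|\le R$, and $m(e^-)\le XR^{-1/8}|e|_+^{1/4}$ for $|e|>R$. ∎

**Proposition 3.7.** *Let $h_x=h(\bar m_x)$, where $|h'(t)|\le C(1+1/t)$. Let $F$ be a Lipschitz function of $(h_x)_{|x|\le r}$ whose gradient has $\ell^q$ norm at most $1$ almost everywhere. Then $F-\mathbb EF=O_*(r^\delta)$ for every $\delta>0$.*

*Proof.* By approximation we may take $F$ smooth and work in finite volume. Let $b_i=\partial F/\partial m_i$ and $\varphi=Gb$. By (3.9), the sum in (3.8) is the one in Lemma 3.6. By (3.3) and (3.1), $\mathcal E(\varphi)=\sum_e\vartheta_{mb}\nabla\varphi$. Hence
$$
\mathcal E(\varphi)\le2\sum_e\vartheta_{mb}(e)^2/z_e .
$$
For $|e|\le4r$, use (2.4) and (3.2). For $|e|>4r$, use (2.4), (3.1) and $\|mb\|_{\ell^1}\le Cr^{(d-2)/2}\|mb\|_{\ell^q}$. For small $\delta$ we obtain $\mathcal E(\varphi)\le Xr^\delta\|mb\|^2_{\ell^q}\le Xr^{2\delta}$. Since $\delta$ is arbitrary, this proves the claim. ∎

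## 4. The response of the invariant density (Proof of Theorem 2.2)

Let $\hat\Lambda=\Lambda_L\times S$, $Y=\sum_{i\in\hat\Lambda}Y_i$ and $M=\sum_{i\in\hat\Lambda}M_i$. Define
$$
g(k)=\sum_{i\in\hat\Lambda}\Big(G(k,i)+\frac{m_iG(i,k)}{m_k}\Big),\qquad\bar g_x=\frac1{\bar m_x}\sum_sm_{(x,s)}g(x,s),\qquad Q=\sum_{i,k\in\hat\Lambda}m_kG(k,i).
$$
By (3.6),
$$
Y\log m_k=g(k),\qquad Y\log\bar m_x=\bar g_x,\qquad YM\le2aQ,\qquad\sum_{x\in\Lambda_L}\bar m_x\bar g_x=2Q.\tag{4.1}
$$
All these quantities converge as $D\uparrow V$, and in infinite volume they are understood as the limits. We write $\operatorname{av}$ for averages over the sites or bonds of $\Lambda_L$.

**Proposition 4.1.** *In infinite volume, $Q=O_*(L^{d+2})$. There are deterministic $c,C>0$ such that, whp as $L\to\infty$,*
$$
Q\le CL^{d+2},\qquad\operatorname{av}\bar g^2\le CL^4,\qquad\operatorname{av}|\nabla\bar g|^{3/2}\le CL^{3/2},\qquad\operatorname{av}\bar g\ge cL^2 .
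$$

The last bound says that the stationary currents do not sweep a particle out of $\Lambda_L$ faster than diffusion does. To prove it, we define the current in direction $u\in S$:
$$
J(x)=\sum_s\big(z_{(x,s)\to(x+u,s)}-z_{(x+u,s)\to(x,s)}\big).
$$
Let $\mathcal T_L$ be the set of functions $\theta$ on $\mathbb Z^d$ that are supported in a cube of radius $L$ and satisfy $|\theta|\le1$ and $|\nabla\theta|\le1/L$. Write $\sum_x\theta(x)J(x)=\sum_e\theta_ez_e$, where $\theta_e=\pm\theta(x)$ on the edges appearing in $J(x)$ and $\theta_e=0$ on the other edges. Fix $s_0\in S$ and set
$$
\Theta_e=\Big|\sum_x\theta(x)J(x)\vartheta_{(x,s_0)}(e)\Big|+\sum_{|e'-e|\le2}|\theta_{e'}|z_{e'},\qquad R_\theta=\sum_e\frac{\Theta_e^2}{z_e}.
$$
Let $\varphi$ be finitely supported. Replace $\varphi(e^\pm)$ by $\varphi(x,s_0)$, at the cost of at most two nearby gradients, and apply (3.1). This gives
$$
\Big|\sum_ez_e\theta_e\varphi(e^\pm)\Big|\le\sum_e\Theta_e|\nabla\varphi(e)|\le\big(2\mathcal E(\varphi)R_\theta\big)^{1/2}.\tag{4.2}
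$$
By dominated convergence, $R_\theta$ converges in $L^2$ as $D\uparrow V$.

**Lemma 4.2.** *Let $\mathcal A_j$ be the average of $z_e^{-2d}$ over $|e|\le2^{j+3}L$, and let $\mathcal K_L=\sum_{j\ge0}2^{-j}\mathcal A_j^{1/(2d)}$. For every finitely supported $\varphi$, we have $\sum_{i\in\hat\Lambda}\varphi_i^2\le C\mathcal K_LL^2\mathcal E(\varphi)$.*

**Lemma 4.3.** *There is $C$ such that, in infinite volume and for any deterministic sequence $\theta^L\in\mathcal T_L$, we have $R_{\theta^L}\le CL^d$ whp.*

We postpone the proofs of these lemmas to the end of the section.

*Proof of Proposition 4.1.* We derive the inequalities in finite volume and then let $D\uparrow V$.

Write $g=\varphi+\varphi^*$, where $\varphi=G\mathbf 1_{\hat\Lambda}$, $\varphi^*=G^*\mathbf 1_{\hat\Lambda}$, and $G^*$ is the adjoint of $G$ in $\ell^2(m)$. By (3.3),
$$
\mathcal E(\varphi)=\mathcal E(\varphi^*)=Q=\sum_{\hat\Lambda}m\varphi .
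$$
Lemma 4.2 and Cauchy–Schwarz give
$$
Q\le C\mathcal K_LL^2\sum_{\hat\Lambda}m^2,\qquad\sum_{\hat\Lambda}g^2\le C\mathcal K_LL^2Q.
$$
Over the edges of $\hat\Lambda$, Hölder's inequality gives $\sum|\nabla g|^{3/2}\le CQ^{3/4}(\sum z_e^{-3})^{1/4}$.

We have $\mathcal K_L=O_*(1)$, and in infinite volume $\mathcal K_L$ converges in probability to a constant, by the ergodic theorem. Since $\bar g_x$ is a convex combination of the $g(x,s)$, all the upper bounds follow.

For the lower bound, take a cutoff function $\psi$ of the position, equal to $1$ on $\Lambda_L$ and supported in $[-2L,2L]^d$, with $|\nabla\psi|\le C/L$ and $|\nabla^2\psi|\le C/L^2$. Since $z$ is divergence-free,
$$
\sum_{\hat\Lambda}m=\sum_im_i\psi_i(-\mathcal L\varphi)(i)=\sum_ez_e\nabla\psi(e)\varphi(e^+).
$$
Each of the $d$ components of $\nabla\psi$ belongs to $(C/L)\mathcal T_{3L}$. By (4.2) and Lemma 4.3, whp $L^{2d}\le CL^{d-2}Q$. Thus $Q\ge cL^{d+2}$. We conclude with
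$$
2Q=\sum\bar m\bar g\le\Big(\sum\bar g\Big)^{1/2}\Big(\sum\bar m^4\Big)^{1/4}\Big(\sum\bar g^2\Big)^{1/4}.\qquad∎
$$

*End of the proof of Theorem 2.2.* By (3.7) and (4.1), $\mathbb EM=0$ and $\mathbb EM^2\le2a\,\mathbb EQ\le CL^{d+2}$. Also
$$
\mathbb E\Big[M\sum_{\hat\Lambda}\log m\Big]=\mathbb E\sum_{\hat\Lambda}g\ge cL^{d+2}.
$$
Cauchy–Schwarz gives the lower bound in (2.2). ∎

*Proof of Lemma 4.2.* Split the sum in (3.1) at $|e|=4L$. For $i\in\hat\Lambda$, Hölder's inequality gives $\sum_{|e|\le4L}|\vartheta_i(e)|/z_e\le CL\mathcal K_L$. So the square of the near part is at most
$$
CL\mathcal K_L\sum_e|\vartheta_i(e)|z_e|\nabla\varphi(e)|^2 .
$$
Sum this over $i$, using $\sum_{i\in\hat\Lambda}|\vartheta_i(e)|\le CL$. The square of the far part is at most
$$
C\mathcal E(\varphi)\sum_{|e|>4L}|e|^{2-2d}/z_e\le C\mathcal E(\varphi)L^{2-d}\mathcal K_L .\qquad∎
$$

*Proof of Lemma 4.3.* Consider the following property of the infinite-volume current:
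$$
(\mathrm H_\alpha)\qquad\Big\|\sum_x\theta(x)J(x)\Big\|_2\le CL^{d-\alpha}\quad\text{for all }L\ge1\text{ and }\theta\in\mathcal T_L.
$$
It holds for $\alpha=0$, even in $L^4$. By interpolation, $(\mathrm H_\alpha)$ implies the same bound in $L^{2+\varepsilon}$ with an arbitrarily small loss in $\alpha$, if $\varepsilon$ is small enough.

By stationarity, assume that the cube supporting $\theta$ is centred at $0$. We decompose the function $x\mapsto\theta(x)\vartheta_{(x,s_0)}(e)$ as follows.

- If $|e|\le4L$, a smooth dyadic partition of unity around $e$ writes it as a sum, over dyadic $\ell\le CL$, of elements of $C\ell^{1-d}\mathcal T_\ell$.
- If $|e|>4L$, it belongs to $C|e|^{1-d}\mathcal T_L$.

*Step 1: improving the exponent.* Assume $(\mathrm H_\alpha)$ with $0\le\alpha<1$. The decomposition and Hölder's inequality give, for each $\delta>0$ and small $\varepsilon>0$,
$$
\|R_\theta\|_{1+\varepsilon}\le CL^{d+2(1-\alpha)+\delta}.
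$$
In finite volume, let $F=\sum_e\theta_ez_e$, $b_i=\sum_{e^-=i}W_e\theta_e$ and $\varphi=Gb$. By (3.9),
$$
\partial F/\partial W_e=m(e^-)\big(\theta_e+\nabla\varphi(e)\big).
$$
By (3.3), $\mathcal E(\varphi)=\sum_ez_e\theta_e\varphi(e^-)$, so (4.2) gives $\mathcal E(\varphi)\le2R_\theta$. Apply (3.8) and Lemma 3.6, and let $D\uparrow V$. We obtain
$$
\operatorname{Var}F\le CL^{d+2(1-\alpha)+2\delta}.
$$
The symmetry $(x,s)\mapsto(u-x,-s)$ shows that $\mathbb EJ(0)=0$, so $\mathbb EF=0$. Taking $\delta=1/8$ and using $d\ge3$, we get $(\mathrm H_{\alpha+3/8})$. Three iterations give $(\mathrm H_{9/8})$.

*Step 2: conclusion.* We now have the exponent $17/16$ in some $L^{2+\varepsilon}$. The edges with $|e|>4L$ therefore contribute $o(L^d)$ to $\mathbb ER_\theta$.

For $|e|\le4L$, the piece of scale $\ell$ in $\sum_x\theta(x)J(x)\vartheta_{(x,s_0)}(e)$ has $L^{2+\varepsilon}$ norm at most $C\ell^{-1/16}$. The same bound holds with $\theta$ replaced by $1$, and those pieces sum to a stationary field $\Phi_e\in L^{2+\varepsilon}$. For $\ell\le L^{1/4}$, freezing $\theta$ at the position of $e$ changes the piece by $O_*(\ell^2/L)$.

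Hence the first term of $\Theta_e$ is at most $|\Phi_e|$ plus an error that tends to zero in $L^{2+\varepsilon}$, uniformly in $e$. So $R_\theta$ is bounded by the sum over $|e|\le4L$ of a fixed integrable stationary field, plus a term of mean $o(L^d)$. The ergodic theorem concludes the proof. ∎

## 5. Absence of phase separation for $d=3,4$ (Proof of Theorem 2.3)

Suppose that $\rho^-(\mu)<\rho^+(\mu)$ for some $\mu$. For a constant $T\ge1$, put
$$
\Psi=L^{1-d}\big[F_{\Lambda_L}(\mu+T/L)-F_{\Lambda_L}(\mu-T/L)\big],\qquad\nu^\pm_x=\langle n_x\rangle_{\Lambda_L,\mu\pm T/L}.
$$
By (2.3), $0\le\Psi\le CT$ whp. By (4.1), for $L\ge T$,
$$
Y\Psi=L\operatorname{av}\big(\bar g(\nu^+-\nu^-)\big),\qquad|Y\Psi|\le CL^{1-d}Q.\tag{5.1}
$$
We will show that $\Psi$ increases along $Y$ too fast to stay bounded.

**Lemma 5.1.** *There are $T$, $\ell$ and $c>0$ such that $Y\Psi\ge cL^3$ whp, as $L\to\infty$ along multiples of $\ell$.*

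*Proof of Theorem 2.3, given the lemma.* For $t>0$, set
$$
\hat M=L^{-3}M,\qquad\xi=t\Psi-\hat M,\qquad Z=tL^{-3}Y\Psi-2aL^{-6}Q .
$$
Since $d+2\le6$, both $\hat M$ and $Z$ are bounded in $L^2$. For the same reason, Proposition 4.1 and Lemma 5.1 allow us to fix $t$ so that $Z\ge1$ whp. This is the only use of $d\le4$. Fix $B>0$ so that the event $\mathcal G=\{Z\ge1,\ |t\Psi|\le B\}$ holds whp.

Choose an odd, nondecreasing $C^1$ function $\chi$, with $\chi$ and $\chi'$ bounded, such that $\chi(y)=\sinh(By)$ for $|y|\le B+1$. Then
$$
c_0:=\inf_y\big[\chi'(y)+y\chi(y)-B|\chi(y)|\big]>0.
$$
Indeed, the bracket is at least $Be^{-B|y|}$ for $|y|\le B+1$, and at least $|\chi(y)|$ otherwise.

Apply (3.7) to $\chi(\xi)$ in finite volume, use $YM\le2aQ$, and let $D\uparrow V$. This gives
$$
\mathbb E\big[\chi'(\xi)Z-\hat M\chi(\xi)\big]\le0.
$$
Since $-\hat M=\xi-t\Psi$, the integrand is at least $c_0$ on $\mathcal G$. It is also bounded in $L^2$. Thus $c_0\mathbb P(\mathcal G)\le C\,\mathbb P(\mathcal G^c)^{1/2}$, which fails for large $L$. So $\Pi$ is differentiable.

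By convexity and (2.3), $\Pi'$ is continuous and takes every positive value. Given $\rho$, choose $\mu$ with $\Pi'(\mu)=\rho$. By Lemma A.1(b), for large $\ell$, Lemma A.2 applies to the events $\{|\ell^{-d}n(x+\Lambda_\ell)-\rho|>\varepsilon\}$. Lemma A.3 transfers the resulting bound to $\pi_{N,K_N}$. ∎

*Proof of Lemma 5.1.* The constants $C$ below do not depend on $T$ or $\ell$. For every $\zeta$, convexity and (2.3) give
$$
\sum_x\nu_x^+\ge\frac LT\big[F_{\Lambda_L}(\mu+T/L)-F_{\Lambda_L}(\mu)\big]\ge\langle n(\Lambda_L)\rangle^\zeta_{\Lambda_L,\mu}-\frac{CL^d}T .
$$
By Lemma A.1(c), $\operatorname{av}\nu^+\ge\rho^+-C/T$ whp.

Partition $\Lambda_L$ into cubes of side $\ell$, and let $\tilde\nu$ be the function obtained by averaging $\nu^+$ on each cube. Let $L\ge T\ell$. Conditioning on the outside of a cube $\mathcal B$ shows that, on $\mathcal B$,
$$
\tilde\nu\le\ell^{-d}\sup_\zeta\langle n(\mathcal B)\rangle^\zeta_{\mathcal B,\mu+1/\ell}.
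$$
By Lemma A.1(b) and the ergodic theorem, we can choose $\ell=\ell(T)$ so that $\operatorname{av}(\tilde\nu-\rho^+)_+\le1/T$ whp. Hence $\operatorname{av}|\tilde\nu-\rho^+|\le C/T$ whp. Also $\operatorname{av}(\nu^+)^3\le C$ whp, by (2.3). Interpolation gives $\operatorname{av}|\tilde\nu-\rho^+|^2\le CT^{-1/2}$.

The gradient bound in Proposition 4.1 and Hölder's inequality show that replacing $\nu^+$ by $\tilde\nu$ changes $\operatorname{av}(\bar g\nu^+)$ by at most $C_\ell L$. Therefore, whp,
$$
\big|\operatorname{av}(\bar g\nu^+)-\rho^+\operatorname{av}\bar g\big|\le CT^{-1/4}L^2+C_\ell L .
$$
The same argument applies to $\nu^-$ and $\rho^-$. Since $\operatorname{av}\bar g\ge cL^2$ whp, the claim follows from (5.1) when $T$ is large. ∎

## 6. Phase separation for $d\ge5$ (Proof of Theorem 2.4)

### 6.1. Reduction to a bound on droplets

For the interaction (1.2), the spins $\sigma_x$ form an Ising model in the field
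$$
h_x=\tfrac12\log\big(\exp(e^\mu\bar m_x)-1\big).
$$
Since $\log t\le\log(e^t-1)\le\log t+t$, there is a compact interval $I$, independent of $a$ and $\beta$, such that $\mathbb Eh_0\le-1$ at its left end and $\mathbb Eh_0\ge1$ at its right end. We take $\mu\in I$ and $\beta$ large. In §§6.1–6.3, all constants are independent of $a$, $\beta$ and $\mu$.

For finite $B\subset\mathbb Z^d$, let $P_B^\pm$ be the Ising measure with boundary condition $\pm$. Let $Z_B^\pm$ be its partition function, with bond weights $e^{\beta(\sigma_x\sigma_y-1)}$.

A *droplet* is a finite connected set $A$ with connected complement. Let $\partial A$ be its set of boundary bonds, and let $A^\circ$ be the set of sites of $A$ whose neighbours all lie in $A$. We use the following standard consequences of isoperimetry and of the connectivity of $\partial A$ [25].

- There are at most $C^n$ droplets $A\ni0$ with $|\partial A|=n$.
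- Each has diameter at most $n$ and volume at most $Cn^{d/(d-1)}$.
- For each, $(A\setminus A^\circ)\cup\{0\}$ lies in a connected set of at most $Cn$ sites.

Define
$$
D(A)=2\sum_{x\in A\setminus A^\circ}h_x+\log\frac{Z^+_{A^\circ}}{Z^-_{A^\circ}}.
$$
Comparing the two constant values of the spins on $A\setminus A^\circ$ gives the Peierls bound
$$
P_A^\pm\big(\sigma=\mp1\text{ on }A\setminus A^\circ\big)\le e^{-2\beta|\partial A|+|D(A)|}.\tag{6.1}
$$
Let $T_{n,v}(x)$ be the maximum of $|D(A)|$ over droplets $A\ni x$ with $|\partial A|=n$ and $|A|\le v$, or $0$ if there are none. We want to find $\mu$ such that, for every $v$,
$$
(\mathrm P_v)\qquad\mathbb ET_{n,v}(0)\le\beta n/2\quad\text{for all }n .
$$
We have $|\partial D(A)/\partial h_y|\le2\cdot\mathbf 1_A(y)$. So the gradient of $T_{n,v}$ has $\ell^q$ norm at most $Cn^{(d+2)/(2d-2)}\le Cn^{7/8}$. By Proposition 3.7, $(\mathrm P_v)$ implies
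$$
\mathbb P\big(T_{n,v}(x)>\beta n\big)\le C_p\beta^{-p}n^{-p/10}\qquad(a\ge a_p).\tag{6.2}
$$

Call $B$ *full* if its complement has no finite component. For $x\in B$, put $w_x^\pm(B)=-\log P_B^\pm(\sigma_x=\pm1)$, and set $w_x^\pm(\emptyset)=0$. By the FKG inequality [10], $w_x^\pm(B)$ increases with $B$.

**Lemma 6.1.** *Assume $(\mathrm P_v)$. For each $r\ge0$ there is a stationary field $R_x(r)$, of size $O_*(\beta^{-1}(1+r)^{-K})$ for every fixed $K$, with the following property. If $x\in B\subset B'$, $B'$ is full, $|B'|\le v$ and $\operatorname{dist}(x,B'\setminus B)>r$, then*
$$
w_x^\pm(B')-w_x^\pm(B)\le R_x(r),\qquad w_x^\pm(B')\le R_x(0).
$$

Let $\preceq$ be the lexicographic order. For $j\ge0$, let $B_j(x)=\{y\preceq x:|y-x|<2^j\}$, and let $B_{-1}(x)=\emptyset$. These sets are full, and $|B_j(x)|\le v_j:=2^{(j+1)d}$. Define
$$
\Delta^\pm_j(x)=w_x^\pm(B_j(x))-w_x^\pm(B_{j-1}(x)),\qquad\xi_k(x)=2h_x+\sum_{j=0}^k(\Delta_j^+-\Delta_j^-)(x).
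$$
The mean $\alpha_k(\mu)=\mathbb E\xi_k(0)$ is continuous in $\mu$. It approximates, at scale $2^k$, the pressure difference between the two phases. By Lemma 6.1, $(\mathrm P_{v_k})$ implies
$$
0\le\Delta_j^\pm(x)=O_*(\beta^{-1}2^{-Kj})\qquad(j\le k).\tag{6.3}
$$

**Lemma 6.2.** *If $(\mathrm P_{v_k})$ holds and $|\alpha_k(\mu)|\le2^{-k}$, then $(\mathrm P_{v_{k+1}})$ holds.*

### 6.2. Choice of the chemical potential

We first use these two lemmas to prove coexistence. Since $|D(A)|\le2\sum_A|h_x|$, property $(\mathrm P_{v_0})$ holds on $I$ for large $\beta$. By (6.3), $\alpha_0=2\mathbb Eh_0+O(1/\beta)$.

We construct nested closed intervals $I_k\subset I$ such that:

- $(\mathrm P_{v_k})$ and $|\alpha_k|\le2^{-k}$ hold on $I_k$;
- $\alpha_k$ equals $-2^{-k}$ at the left end of $I_k$ and $2^{-k}$ at the right end.

The interval $I_0$ exists by continuity. On $I_k$, Lemma 6.2 gives $(\mathrm P_{v_{k+1}})$, and then (6.3) gives $|\alpha_{k+1}-\alpha_k|\le2^{-k-1}$. So $I_{k+1}$ exists, again by continuity.

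Take $\mu_c\in\bigcap_kI_k$. There $(\mathrm P_v)$ holds for all $v$. By Lemma 6.1, $\mathbb EP_\Lambda^\pm(\sigma_x=\mp1)\le C/\beta\le1/4$ for every cube $\Lambda\ni x$.

Given $\sigma_x=1$, the mean of $n_x$ is at least $1$ and does not depend on the other spins. Hence the mean densities under the two boundary conditions differ by at least $1/2$. Lemma A.1(c) gives $\rho^+(\mu_c)-\rho^-(\mu_c)\ge1/2$.

### 6.3. Proofs of the lemmas

The *filling* of a finite spin cluster is the droplet obtained by adding the finite components of its complement. In a full set with $+$ boundary condition, the fillings of $-$ clusters stay inside the set.

*Proof of Lemma 6.1.* We treat the sign $+$. Let $\Omega$ be the event that $T_{n,v}(y)\le\beta n$ for all $n\ge r$ and all $|y-x|\le1$.

Let $\mathcal C$ be the union of the $-$ clusters that meet $B'\setminus B$. Condition on $\mathcal C$, and suppose it contains neither $x$ nor a neighbour of $x$. The remaining spins then have the law $P^+_{B''}$ for some $B''$ with $x\in B''\subset B$. By FKG,
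$$
P^+_{B'}(\sigma_x=1)\ge(1-\epsilon)P^+_B(\sigma_x=1),
$$
where $\epsilon$ is the probability that $\mathcal C$ reaches $x$ or a neighbour.

That event requires a filled cluster with $|\partial A|\ge r\vee1$. So on $\Omega$, (6.1) gives $\epsilon\le e^{-\beta(r\vee1)/2}$. For $r=0$, the same bound holds for $P^+_{B'}(\sigma_x=-1)$. In all cases $w_x^+(B')\le1+4d\beta+2|h_x|$. We may therefore take
$$
R_x(r)=2e^{-\beta(r\vee1)/2}+(1+4d\beta+2|h_x|)\mathbf 1_{\Omega^c},
$$
and apply (6.2) with $p$ large. ∎

For a stationary field $f$, put
$$
[f]=\sup_{n\ge1}\frac1n\,\mathbb E\max_\Gamma\sum_{x\in\Gamma}|f(x)|,
$$
where $\Gamma$ ranges over the connected sets of $n$ sites that contain $0$.

**Lemma 6.3.** *Suppose that $f(0)$ is a function of $(h_x)_{|x|\le r}$, $r\ge1$, whose partial derivatives are bounded by a fixed constant. Then, with $p=100d(d+1)$,*
$$
[f]\le Cr^{1/10}\|f(0)\|_p+Cr^{-d-1}.
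$$

*Proof.* Let $S_n$ be the maximum above, and let $s(n)=\max_{n'\le n}\mathbb ES_{n'}/n'$. The gradient of $S_n$ has $\ell^\infty$ norm at most $Cr^d$ and $\ell^1$ norm at most $Cr^dn$. Since $1/q\le0.7$, Proposition 3.7 gives $S_n-\mathbb ES_n=O_*(r^{d+1}n^{3/4})$.

A connected set of $N\in[n,2dn^2]$ sites can be partitioned into at most $2N/n$ connected sets of at most $2dn$ sites each. To see this, root a spanning tree and repeatedly remove a minimal descendant subtree with at least $n$ sites. A union bound in $L^p$ over the locations and sizes of the pieces gives
$$
s(2dn^2)\le s(2dn)+Cr^{d+1}n^{-1/5}.
$$
Iterating from $n_0=(2r)^{10(d+1)}$ gives $[f]\le s(2dn_0)+Cr^{-d-1}$. Finally,
$$
s(2dn_0)\le\mathbb E\max_{|x|\le2dn_0}|f(x)|\le Cn_0^{d/p}\|f(0)\|_p.\qquad∎
$$

*Proof of Lemma 6.2.* Assume $(\mathrm P_v)$ for some $v$ with $v_k\le v<v_{k+1}$. We show that $\mathbb ET_{n,v+1}(0)\le Cn$. For $\beta\ge2C$ this gives $(\mathrm P_{v+1})$, and the lemma follows by induction on $v$.

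Let $A\ni0$ be a droplet with $|A|\le v+1$ and $|\partial A|=n$. The sets $A_x=\{y\in A^\circ:y\preceq x\}$ are full and have at most $v$ sites. Applying the chain rule to $P^\pm_{A^\circ}(\sigma\equiv\pm1)$ gives
$$
D(A)=\sum_{x\in A}2h_x+\sum_{x\in A^\circ}\big(w_x^+(A_x)-w_x^-(A_x)\big).
$$
Replacing $A_x$ by $A_x\cap B_k(x)$ changes each $w_x^\pm$ by at most $R_x(2^k-1)$. If $A\setminus A^\circ$ has no site at distance less than $2^j$ from $x$, then $B_j(x)\subset A_x$. By the monotonicity of $w_x^\pm$,
$$
\begin{aligned}
|D(A)|\le{}&|\alpha_k||A|+2\sum_{|x|\le v}R_x(2^k-1)\\
&+\sum_{j\le k}\ \sum_{|y|<2^j}\ \sum_{x\in A\setminus A^\circ}(\Delta_j^++\Delta_j^-)(x+y)+\Big|\sum_{x\in A}(\xi_k(x)-\alpha_k)\Big|.
\end{aligned}
$$
We bound the expectation of the maximum over $A$ of each of the four terms.

The first term is at most $Cn$, because $|A|\le C|A|^{1/d}n\le C2^kn$. The second has mean at most $C$, by Lemma 6.1 with $K=d^2$. The third contributes at most $Cn\sum_j2^{jd}([\Delta_j^+]+[\Delta_j^-])$, which is at most $Cn$ by (6.3) and Lemma 6.3.

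For the fourth, write $\xi_k-\alpha_k=\sum_{j\le k}f_j$. Here $f_j$ is the centred version of $\Delta_j^+-\Delta_j^-$, with $2h$ added when $j=0$. Let $f_{j,i}(x)$ be the average of $f_j$ over $x+\Lambda_{2^i}$.

The variable $f_{j,i}(0)$ depends on the fields within distance $2^{i+j+1}$, and its partial derivatives are at most $C\min(1,2^{(j-i)d})$. Since $d\ge5$, Proposition 3.7 gives $f_{j,i}(0)=O_*(2^{(2d+1)j-1.4i})$. By (6.3), it is also $O_*(2^{-Kj})$. For large $K$, a weighted geometric mean of the two bounds gives $O_*(2^{-j-1.3i})$. Lemma 6.3 then yields
$$
\sum_{j\le k}\sum_{i\ge0}2^i[f_{j,i}]\le C.
$$
Almost surely $f_j=\sum_{i\ge0}(f_{j,i}-f_{j,i+1})$, and $f_{j,i+1}$ is the average of the translates of $f_{j,i}$ by the vectors of $\{0,2^i\}^d$. Decompose each translation into at most $d2^i$ unit steps. At each step, the sum over $A$ changes only by terms on $\partial A$. Therefore
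$$
\mathbb E\max_A\Big|\sum_{x\in A}f_j(x)\Big|\le Cn\sum_i2^i[f_{j,i}],
$$
and the fourth term also contributes at most $Cn$. ∎

### 6.4. The local densities

We work at $\mu_c$. By Lemma A.3, it suffices to prove the exponential bound in $\Lambda_N$ with $+$ boundary condition. Let $r\ge4\ell$ and $\varrho_x=\ell^{-d}n(x+\Lambda_\ell)$. Let $C_x^\pm$ be the event that a path of $\pm$ spins in $x+[-r,r]^d$ joins $x+[-1,\ell]^d$ to the inner boundary of the larger cube.

*Sites where one crossing is missing.* Take any boundary condition on $x+[-r,r]^d$, and condition on the $-$ clusters that meet its inner boundary. If $C_x^-$ fails, the cube $x+\Lambda_\ell$ lies in a region with $+$ boundary condition. By FKG, the conditional mean of $|\varrho_x-\rho^+|$ is at most
$$
2\sup_\zeta\big\langle(\varrho_x-\rho^+)_+\big\rangle^\zeta_{x+\Lambda_\ell}+\rho^+-\langle\varrho_x\rangle^+_{\mathbb Z^d},
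$$
where the last term refers to the infinite-volume $+$ state. Lemma A.1(c) and FKG give $\mathbb E\langle n_0\rangle^+_{\mathbb Z^d}=\rho^+$. By Lemma A.1(b), the mean of this bound tends to zero as $\ell\to\infty$, uniformly in $r$. The same holds with the signs exchanged.

Fix $\ell$ large. Lemma A.2 now shows that, outside an event of exponentially small probability, at most $\varepsilon N^d/2$ sites have a missing crossing and satisfy $\operatorname{dist}(\varrho_x,\{\rho^-,\rho^+\})>\varepsilon$.

*Sites with both crossings.* On $C_x^+\cap C_x^-$, the filling of one of the two crossing clusters excludes the other cluster. This filling is a droplet $A$ with $|\partial A|\ge r/2$ and a boundary bond in $x+[-1,\ell]^d$.

Call $A$ *stable* if $|D(A)|\le\beta|\partial A|$. By (6.2) and the ergodic theorem, whp at most $C\ell^dN^d/r$ of the cubes $x+[-1,\ell]^d$ meet an unstable droplet with $|\partial A|\ge r/2$.

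Let $\Sigma^\pm$ be the sum of $|\partial A|$ over the stable fillings of $\pm$ clusters with $|\partial A|\ge r/2$. Two fillings of the same sign are either disjoint and non-adjacent, or one lies in a hole of the other cluster. We can therefore apply (6.1) successively, starting from an innermost droplet. A given family of stable fillings of one sign thus occurs with probability at most $\prod e^{-\beta|\partial A|}$. Summing over families,
$$
\big\langle e^{\beta\Sigma^\pm/2}\big\rangle\le\prod_{A\subset\Lambda_N,\ |\partial A|\ge r/2}\big(1+e^{-\beta|\partial A|/2}\big)\le\exp(N^de^{-r}).
$$
Each bond lies in at most $C\ell^d$ of the cubes. For large $r$, Markov's inequality shows that, outside an event of exponentially small probability, at most $\varepsilon N^d/2$ sites have both crossings. This completes the proof of Theorem 2.4. ∎

## Appendix A. Thermodynamic lemmas

Here $d\ge3$ and $U$ is arbitrary. Let $\mathcal N^+_L(\mu)$ and $\mathcal N^-_L(\mu)$ be the supremum and infimum over $\zeta$ of $\langle n(\Lambda_L)\rangle^\zeta_{\Lambda_L,\mu}$.

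**Lemma A.1.** *The following limits hold in $L^1(\mathbb P)$.*

*(a) For boxes whose sides tend to infinity, $|\Lambda|^{-1}F^\zeta_\Lambda(\mu)$ converges, uniformly in $\zeta$, to a deterministic convex function $\Pi(\mu)$.*

*(b) If $\mu_L\to\mu$, then $\sup_\zeta\big\langle\operatorname{dist}\big(L^{-d}n(\Lambda_L),[\rho^-(\mu),\rho^+(\mu)]\big)\big\rangle^\zeta_{\Lambda_L,\mu_L}\to0$.*

*(c) $L^{-d}\mathcal N_L^\pm(\mu)\to\rho^\pm(\mu)$.*

*Proof.* (a) Cutting $\Lambda$ into cubes of side $\ell$ changes $F$ by at most $C|\Lambda|/\ell$, and the leftover sites are negligible by (2.3). Apply the ergodic theorem and let $\ell\to\infty$.

(b) For $\tau>0$, Jensen's inequality gives
$$
\tau\big\langle(n(\Lambda_L)-\rho^+L^d)_+\big\rangle\le\log2+\big(F^\zeta_{\Lambda_L}(\mu_L+\tau)-F^\zeta_{\Lambda_L}(\mu_L)-\tau\rho^+L^d\big)_+ .
$$
Divide by $\tau L^d$, let $L\to\infty$, and then let $\tau\to0$. The lower deviation is treated in the same way.

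(c) Let $\mu'>\mu$, and tile a large cube $\Lambda$ by translates of $\Lambda_L$. By convexity,
$$
\langle n(\Lambda)\rangle_{\Lambda,\mu'}\ge\frac{F_\Lambda(\mu')-F_\Lambda(\mu)}{\mu'-\mu}.
$$
Conditioning outside each tile and letting $\Lambda$ grow gives $\mathbb E\mathcal N^+_L(\mu')\ge\rho^+(\mu)L^d$. For fixed disorder, the variance of $n(\Lambda_L)$ is bounded uniformly in $\zeta$ and locally uniformly in $\mu'$. So $\mathcal N_L^+$ is continuous, and we may let $\mu'\downarrow\mu$. Together with (b), this proves the claim for $\mathcal N_L^+$. The other case is symmetric. ∎

**Lemma A.2.** *Let $E_x$ be the translates of an event $E_0$ that depends only on the occupation numbers in $[-r,r]^d$. Put $p_x=\sup_\zeta P^\zeta_{x+[-r,r]^d,\mu}(E_x)$. If $\mathbb Ep_0\le\varepsilon/4$, there is $c>0$ such that whp*
$$
P^\zeta_{\Lambda_N,\mu}\big(\#\{x\in\Lambda_N:E_x\text{ occurs}\}\ge\varepsilon N^d\big)\le e^{-cN^d}.
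$$

*Proof.* Discard the $O(N^{d-1})$ sites near the boundary. Split the others into $k=(2r+1)^d$ classes, within each of which the cubes are disjoint. On each class, successive conditioning gives $\langle e^{\sum\mathbf 1_{E_x}}\rangle\le e^{2\sum p_x}$. By Hölder's inequality, the sum over all classes satisfies $\langle e^{k^{-1}\sum\mathbf 1_{E_x}}\rangle\le e^{2k^{-1}\sum p_x}$. Conclude with the ergodic theorem and Markov's inequality. ∎

**Lemma A.3.** *Let $K_N/N^d\to\rho\in[\rho^-(\mu),\rho^+(\mu)]$. If events $E_N$ satisfy $P^\zeta_{\Lambda_N,\mu}(E_N)\le e^{-cN^d}$ whp, then $\pi_{N,K_N}(E_N)\le e^{-cN^d/4}$ whp.*

*Proof.* *Step 1: $m^N$ is close to $m$.* Let $f=\log(m^N/m)$ on $\Lambda_N\times S$. The proof of Lemma 3.2 applies on the torus, with $\vartheta$ replaced by the electrical flow to the uniform measure. Since $d\ge3$, this flow has bounded energy when it starts from one vertex. When it starts uniformly from $\Lambda_\ell\times S$, its energy is at most $C\ell^{2-d}$ for large $N$. Hence $(m_i^N)^{\pm1}=O_*(1)$, and the averages of $f$ over such blocks have $L^2$ norm at most $C\ell^{1-d/2}$.

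At each interior vertex $i$, the invariance of $m$ and $m^N$ gives
$$
\sum_{e^+=i}z_e\big(e^{-\nabla f(e)}-1\big)=0.
$$
Since $z$ is divergence-free, the sum of $z_e\nabla f(e)$ over all these edges reduces to boundary terms. Therefore
$$
\mathbb E\sum_ez_e\big(e^{-\nabla f(e)}-1+\nabla f(e)\big)\le CN^{d-1}.
$$
The summands are nonnegative, so $\nabla f\to0$ in probability at a uniformly chosen edge. With the bound on block averages, $f\to0$ in probability at a uniformly chosen vertex. The moment bounds then give
$$
\mathbb E\sum_x\Big(|\bar m^N_x-\bar m_x|+\big|(\bar m_x^N)^2/\bar m_x-\bar m_x\big|\Big)=o(N^d).\tag{A.1}
$$

*Step 2: passing to the torus.* Let $\tilde P$ be the grand canonical measure on the torus with activities $e^\mu\bar m_x^N$. By (2.3), the logarithm of the partition function is Lipschitz in the activities for the $\ell^1$ norm. So (A.1) shows that the density of $\tilde P$ with respect to $P^\zeta_{\Lambda_N,\mu}$ has second moment $e^{o(N^d)}$, in probability. By Cauchy–Schwarz, $\tilde P(E_N)\le e^{-cN^d/3}$ whp.

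*Step 3: fixing the number of particles.* The law of $n$ under $\pi_{N,K}$ is $\tilde P$ conditioned on $n(\Lambda_N)=K$. It remains to show that $\tilde P(n(\Lambda_N)=K_N)\ge e^{-C\varepsilon N^d}$ whp, for every small $\varepsilon>0$.

Write $\rho=\lambda\rho^-+(1-\lambda)\rho^+$. Choose points of differentiability $\mu'<\mu<\mu''$ of $\Pi$ within $\varepsilon$ of $\mu$, whose derivatives are within $\varepsilon$ of $\rho^-$ and $\rho^+$ respectively. Use these chemical potentials on two slabs of relative volumes $\lambda$ and $1-\lambda$.

By Lemma A.1(a), (A.1) and Chernoff's bound, the resulting measure whp gives probability at least $1/2$ to the event $|n(\Lambda_N)-K_N|\le2\varepsilon N^d$. On this event, the density of $\tilde P$ with respect to it is at least $e^{-C\varepsilon N^d}$. So some $K$ in this range has $\tilde P(n(\Lambda_N)=K)\ge e^{-C\varepsilon N^d}$.

Finally, since $U$ is bounded, the ratio $\tilde P(n(\Lambda_N)=K+1)/\tilde P(n(\Lambda_N)=K)$ is within a constant factor of $e^\mu\sum_x\bar m_x^N/(K+1)$. It is therefore bounded above and below in this range, whp. Moving from $K$ to $K_N$ costs at most another factor $e^{-C\varepsilon N^d}$. ∎

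## References

[1] M. Aizenman, J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, *Comm. Math. Phys.* 130 (1990).

[2] I. Ayuso Ventura, L. Chiarini, T. Helmuth, E. Powell, Imry–Ma phenomenon for the hard-core model on $\mathbb Z^2$, arXiv:2601.05798.

[3] Y. Ben Dor, S. Ro, Y. Kafri, M. Kardar, J. Tailleur, Disordered boundaries destroy bulk phase separation in scalar active matter, arXiv:2108.13409.

[4] J. Bricmont, A. Kupiainen, Phase transition in the 3d random field Ising model, *Comm. Math. Phys.* 116 (1988).

[5] M. E. Cates, J. Tailleur, Motility-induced phase separation, *Annu. Rev. Condens. Matter Phys.* 6 (2015).

[6] J. T. Cox, A. Gandolfi, P. S. Griffin, H. Kesten, Greedy lattice animals I: upper bounds, *Ann. Appl. Probab.* 3 (1993).

[7] P. Dario, M. Harel, R. Peled, Quantitative disorder effects in low-dimensional spin systems, *Comm. Math. Phys.* 405 (2024).

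[8] J. Ding, Z. Zhuang, Long range order for random field Ising and Potts models, *Comm. Pure Appl. Math.* 77 (2024).

[9] N. Enriquez, C. Sabot, Random walks in a Dirichlet environment, *Electron. J. Probab.* 11 (2006).

[10] C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets, *Comm. Math. Phys.* 22 (1971).

[11] A. Gloria, F. Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, *Ann. Probab.* 39 (2011).

[12] Y. Imry, S.-k. Ma, Random-field instability of the ordered state of continuous symmetry, *Phys. Rev. Lett.* 35 (1975).

[13] B. Jahnel, D. Kamecke, C. Külske, Lattice random-field Widom–Rowlinson models, arXiv:2605.18744.

[14] F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979.

[15] G. F. Lawler, V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.

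[16] Parameshwaran A, B. Sen Gupta, Activated coarsening of motility-induced phase separation in random environments, arXiv:2610.04373.

[17] A. Perrel, C. Sabot, Invariant measure for the process viewed from the particle for 2D random walks in Dirichlet environment, preprint, 2024.

[18] G. Pisier, Probabilistic methods in the geometry of Banach spaces, in *Lecture Notes in Math.* 1206, Springer, 1986.

[19] S. Ro, Y. Kafri, M. Kardar, J. Tailleur, Disorder-induced long-ranged correlations in scalar active matter, *Phys. Rev. Lett.* 126 (2021), 048003.

[20] C. Sabot, Random walks in random Dirichlet environment are transient in dimension $d\ge3$, *Probab. Theory Related Fields* 151 (2011).

[21] C. Sabot, Random Dirichlet environment viewed from the particle in dimension $d\ge3$, *Ann. Probab.* 41 (2013).

[22] C. Sabot, L. Tournier, Random walks in Dirichlet environment: an overview, arXiv:1601.08219.

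[23] J. Tailleur, M. E. Cates, Statistical mechanics of interacting run-and-tumble bacteria, *Phys. Rev. Lett.* 100 (2008), 218103.

[24] A. G. Thompson, J. Tailleur, M. E. Cates, R. A. Blythe, Lattice models of nonequilibrium bacterial dynamics, *J. Stat. Mech.* (2011), P02029.

[25] Á. Timár, Boundary-connectivity via graph theory, *Proc. Amer. Math. Soc.* 141 (2013).

[26] P. Whittle, *Systems in Stochastic Equilibrium*, Wiley, 1986; see also [14].

[27] M. Zahradník, An alternate version of Pirogov–Sinai theory, *Comm. Math. Phys.* 93 (1984).
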